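\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbF}{\mathbb F}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcH}{\mathcal H}

\begin{document}

\title{A Short Proof of the Probabilistic Representation for Quasi-Variational Inequalities with Non-Local Drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
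\maketitle

\begin{abstract}
We give a short proof of Perninge's theorem that a quasi-variational inequality (QVI) with a non-local driver has a unique continuous viscosity solution of polynomial growth, and that this solution is represented by the unique solution to a system of reflected backward stochastic differential equations (BSDEs). We freeze the unknown in the obstacle and in the driver at the same time. One estimate, obtained from It\^o's formula and a quadratic barrier, shows that any two orbits of the resulting map are within $O(1/k)$ of each other after $k$ steps. Existence, continuity and uniqueness all follow from this estimate. No impulse control problem and no comparison principle for QVIs is needed.
\end{abstract}

\section{Introduction}
The subject of this note is the quasi-variational inequality (QVI)
\begin{align}\label{eq:qvi}
\begin{cases}
\min\{v(t,x)-\mcM v(t,x),\,-\partial_t v(t,x)-\mcL v(t,x)-f(t,x,v(t,\cdot),\sigma^\top(t,x)\nabla_x v(t,x))\}=0,\\
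\quad\forall (t,x)\in[0,T)\times\R^n,\\
v(T,x)=\psi(x),
\end{cases}
\end{align}
whose driver $f$ takes the entire function $v(t,\cdot)$ as an argument. Here
\begin{align*}
\mcM v(t,x):=\sup_{b\in U}\{v(t,\Gamma(t,x,b))-\ell(t,x,b)\},
\end{align*}
and $\mcL v:=a^\top\nabla_x v+\frac12{\rm Tr}(\sigma\sigma^\top D_x^2v)$ is the generator of the diffusion
\begin{align*}
X^{t,x}_s=x+\int_t^s a(r,X^{t,x}_r)dr+\int_t^s\sigma(r,X^{t,x}_r)dW_r.
\end{align*}
The probabilistic counterpart of \eqref{eq:qvi} is the following family of reflected BSDEs, indexed by $(t,x)$ and coupled through the deterministic function $\bar Y(t,x):=Y^{t,x}_t$:
\begin{align}\label{eq:system}
\begin{cases}
Y^{t,x}_s=\psi(X^{t,x}_T)+\int_s^T f(r,X^{t,x}_r,\bar Y(r,\cdot),Z^{t,x}_r)dr-\int_s^T Z^{t,x}_rdW_r+K^{t,x}_T-K^{t,x}_s,\quad\forall s\in[t,T],\\
Y^{t,x}_s\geq\mcM\bar Y(s,X^{t,x}_s),\ \forall s\in[t,T],\quad\text{and}\quad\int_t^T(Y^{t,x}_s-\mcM\bar Y(s,X^{t,x}_s))dK^{t,x}_s=0.
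\end{cases}
\end{align}
Perninge \cite[Theorem 4.5 and Corollary 4.6]{P23} proved that \eqref{eq:system} has a unique solution and that $\bar Y$ is the only continuous viscosity solution of polynomial growth to \eqref{eq:qvi}. We prove the same statements under the same hypotheses (Theorem~\ref{thm:main} below).

The proof in \cite{P23} adapts a route developed for optimal switching \cite{HZ,HT,CEK} and has two layers. For a local driver, the iterated obstacle problems of Bensoussan and Lions \cite{BL} are identified with impulse control problems. Their convergence is deduced from a bound on the expected number of optimal interventions, and uniqueness from a verification argument and a comparison principle for QVIs. The non-local driver is then reached by a second iteration, which contracts in a norm defined through a controlled reflected SDE. We know of no other proof; the later work \cite{P24} on double-obstacle QVIs uses the theorem as an input.

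Our proof has one layer. Let $S(g,h)$ be the solution to the classical obstacle problem that results from putting $g$ in the driver and $\mcM h$ in the obstacle. Both \eqref{eq:qvi} and \eqref{eq:system} amount to the equation $v=S(v,v)$. The difficulty is that $\mcM$ commutes with the addition of constants, so that it does not shrink differences. We therefore compare differences with a barrier that depends on the \emph{value} of the solution. For a polynomial weight $w$ dominating the functions involved, we set
\begin{align*}
B(t,x,y):=9e^{\mu(T-t)}w(t,x)^2-(y+2w(t,x))^2
\end{align*}
and consider the inequality $k\delta(u-\tilde u)\leq B(\cdot,\cdot,u)$, where $\delta>0$ is a lower bound for $\ell$. We show that if it holds for a pair of functions in both orders, then after an application of $S$ it holds with $k+1$ in place of $k$. Three features of $B$ are responsible. It decreases in $y$, which turns the cost of an intervention into the gain from $k$ to $k+1$. It is strictly concave in $y$, which absorbs the dependence of $f$ on $z$. Finally, the factor $e^{\mu(T-t)}$ absorbs the non-local term.

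The closest precedent that we know is the argument of Hanouzet and Joly \cite{HJ} for the uniform convergence of iterated obstacle problems; see \cite[Section 3.1]{RZ} for a recent version. There too, the difference of two iterates is bounded in terms of the iterates themselves, and the bound improves at each step. That argument uses bounded data and a solution map that is monotone and convex (or concave). None of these is available here, which is why our barrier is quadratic rather than affine. Absorbing $z$-terms by means of a convex function of $Y$ is a familiar device for BSDEs (see \emph{e.g.} \cite{EPQ,Kob}). The form of the weight is taken from the appendix of \cite{P23}. Deducing uniqueness of viscosity solutions by freezing a non-local term follows \cite{HM} and \cite{P23}; we freeze the obstacle as well.

Beyond standard stochastic calculus, we use only the theorem of El Karoui \emph{et al.} \cite{EKPPQ} on a single reflected BSDE with a given obstacle, which is also the starting point of \cite{P23}. The intermediate results of \cite{P23} for local drivers, namely the impulse control representation and the comparison of semicontinuous solutions, are neither used nor reproved.

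Section~\ref{sec:prel} contains the notation, the hypotheses and the result from \cite{EKPPQ}. In Section~\ref{sec:frozen} we prove the estimate for $S$, and in Section~\ref{sec:general} we deduce the theorem from it.

\section{Preliminaries\label{sec:prel}}
\subsection{Notation}
Fix $T>0$, a non-empty compact set $U$ and a $d$-dimensional Brownian motion $W$ on a complete probability space $(\Omega,\mathcal F,\Prob)$. The augmented filtration generated by $(W_s-W_t)_{t\leq s\leq T}$ is denoted by $\bbF^t$.
\begin{itemize}
\item $\Pi_c$ is the set of continuous functions on $[0,T]\times\R^n$ that grow at most polynomially in $x$, uniformly in $t$ (the set $\Pi^g_c$ of \cite{P23}), and $\Pi_\psi:=\{u\in\Pi_c:u(T,\cdot)=\psi\}$.
\item $\mcS^2_t$ is the set of continuous, $\bbF^t$-adapted, real processes $Y$ with $\E[\sup_{s\in[t,T]}|Y_s|^2]<\infty$, and $\mcS^2_{t,i}$ consists of those that are non-decreasing and vanish at time $t$.
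\item $\mcH^2_t$ is the set of $\bbF^t$-progressive, $\R^d$-valued processes $Z$ with $\E[\int_t^T|Z_s|^2ds]<\infty$.
\item $\Lambda(x):=\{x'\in\R^n:|x'|\leq|x|\vee K_\Gamma\}$, where $K_\Gamma>0$ is a fixed constant.
\end{itemize}
As in \cite{P23}, a \emph{solution} to \eqref{eq:system} is a family of triples $(Y^{t,x},Z^{t,x},K^{t,x})\in\mcS^2_t\times\mcH^2_t\times\mcS^2_{t,i}$, one for each $(t,x)\in[0,T]\times\R^n$, such that $\bar Y\in\Pi_c$ and \eqref{eq:system} holds. Relations between random variables are understood $\Prob$-a.s.

\subsection{Assumptions}
The following hypotheses are in force from now on. They are those of \cite{P23}, except that the inequality in Assumption~\ref{ass:reward}.\ref{it:terminal} need not be strict.

\begin{ass}\label{ass:reward}
\begin{enumerate}[i)]
\item The driver $f:[0,T]\times\R^n\times C(\R^n)\times\R^d\to\R$ is such that $f(\cdot,\cdot,0,0)$ has polynomial growth and, for each $g\in\Pi_c$, the map $(t,x)\mapsto f(t,x,g(t,\cdot),z)$ is continuous, uniformly in $z$. There is a $k_f>0$ such that, for all values of the arguments,
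\begin{align}\label{eq:lip}
|f(t,x,\gamma,z)-f(t,x,\tilde\gamma,\tilde z)|\leq k_f\Big(\sup_{x'\in\Lambda(x)}|\gamma(x')-\tilde\gamma(x')|+|z-\tilde z|\Big).
\end{align}
\item The function $\psi:\R^n\to\R$ is continuous and has polynomial growth.
\item The function $\ell:[0,T]\times\R^n\times U\to[\delta,\infty)$, where $\delta>0$, is continuous and has polynomial growth.
\item\label{it:terminal} $\psi(x)\geq\psi(\Gamma(T,x,b))-\ell(T,x,b)$ for all $(x,b)\in\R^n\times U$.
\end{enumerate}
\end{ass}

\begin{ass}\label{ass:forward}
\begin{enumerate}[i)]
\item The map $\Gamma:[0,T]\times\R^n\times U\to\R^n$ is continuous and $\Gamma(t,x,b)\in\Lambda(x)$ for all $(t,x,b)$.
\item The maps $a:[0,T]\times\R^n\to\R^n$ and $\sigma:[0,T]\times\R^n\to\R^{n\times d}$ are continuous, and Lipschitz in $x$ uniformly in $t$.
\end{enumerate}
\end{ass}

In particular, $a$ and $\sigma$ have linear growth and $\sup_{s\in[t,T]}|X^{t,x}_s|$ has moments of all orders.

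\subsection{Viscosity solutions}
Only continuous solutions will occur. As in \cite{P23}, the non-local terms are evaluated at the solution and not at the test function.

\begin{defn}\label{def:visc}
A continuous function $v$ with $v(T,\cdot)=\psi$ is a viscosity solution to \eqref{eq:qvi} if, whenever $\varphi\in C^{1,2}$ and $v-\varphi$ has a local minimum (resp.\ maximum) at $(t,x)\in[0,T)\times\R^n$,
\begin{align*}
\min\{v(t,x)-\mcM v(t,x),\,-\partial_t\varphi(t,x)-\mcL\varphi(t,x)-f(t,x,v(t,\cdot),\sigma^\top(t,x)\nabla_x\varphi(t,x))\}\geq0\quad(\text{resp.}\leq0).
\end{align*}
\end{defn}

Viscosity solutions to the obstacle problem \eqref{eq:obstacle} below are defined in the same way, with $H$ in place of $\mcM v$ and $F(t,x,\cdot)$ in place of $f(t,x,v(t,\cdot),\cdot)$.

\subsection{Reflected BSDEs and obstacle problems}
We need the classical theory only for drivers that do not depend on $y$.

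\begin{thm}[El Karoui \emph{et al.} {\cite[Sections 3, 5 and 8]{EKPPQ}}]\label{thm:classical}
Let $H\in\Pi_c$ satisfy $H(T,\cdot)\leq\psi$. Let $F:[0,T]\times\R^n\times\R^d\to\R$ be continuous in $(t,x)$ uniformly in $z$ and Lipschitz in $z$ uniformly in $(t,x)$, with $F(\cdot,\cdot,0)\in\Pi_c$. Then:
\begin{enumerate}[a)]
\item For each $(t,x)$, exactly one triple $(Y^{t,x},Z^{t,x},K^{t,x})\in\mcS^2_t\times\mcH^2_t\times\mcS^2_{t,i}$ satisfies
\begin{align}\label{eq:rbsde}
\begin{cases}
Y^{t,x}_s=\psi(X^{t,x}_T)+\int_s^TF(r,X^{t,x}_r,Z^{t,x}_r)dr-\int_s^TZ^{t,x}_rdW_r+K^{t,x}_T-K^{t,x}_s,\quad\forall s\in[t,T],\\
Y^{t,x}_s\geq H(s,X^{t,x}_s),\ \forall s\in[t,T],\quad\text{and}\quad\int_t^T(Y^{t,x}_s-H(s,X^{t,x}_s))dK^{t,x}_s=0.
\end{cases}
\end{align}
\item There is a $u\in\Pi_\psi$ such that $Y^{t,x}_s=u(s,X^{t,x}_s)$ for all $(t,x)$ and all $s\in[t,T]$.
\item This $u$ is the only viscosity solution in $\Pi_c$ to
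\begin{align}\label{eq:obstacle}
\min\{u-H,\,-\partial_tu-\mcL u-F(t,x,\sigma^\top\nabla_xu)\}=0\ \text{ on }[0,T)\times\R^n,\qquad u(T,\cdot)=\psi.
\end{align}
\end{enumerate}
\end{thm}

\section{The case of frozen non-local terms\label{sec:frozen}}
Given $g\in\Pi_c$ and $h\in\Pi_\psi$, put
\begin{align}\label{eq:frozen}
F(t,x,z):=f(t,x,g(t,\cdot),z)\quad\text{and}\quad H:=\mcM h.
\end{align}
These data satisfy the hypotheses of Theorem~\ref{thm:classical}. For $F$ this is immediate from the conditions on $f$. Since $U$ is compact, the supremum defining $H$ is attained and $H\in\Pi_c$, while $H(T,\cdot)\leq\psi$ by Assumption~\ref{ass:reward}.\ref{it:terminal}. We denote the resulting function $u$ by $S(g,h)$, which defines a map $S:\Pi_c\times\Pi_\psi\to\Pi_\psi$.

To measure the size of functions we use
\begin{align*}
\phi(x):=A(1+r(x)^p),\quad\text{where }r(x):=(|x|-K_\Gamma)^+,
\end{align*}
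with $A\geq1$ and $p\geq3$ so large that $|\psi|\leq\phi$ and $|f(\cdot,\cdot,0,0)|\leq\phi$. The function $\phi$ is $C^2$, its gradient has norm $Apr^{p-1}$, and its Hessian has operator norm at most $Ap(p-1)r^{p-2}$. As $|a|+|\sigma|$ is bounded by a multiple of $1+r$, there is a $c>0$ with $|\mcL\phi|+|\sigma^\top\nabla_x\phi|\leq c\phi$. We call
\begin{align*}
w(t,x):=e^{\lambda(T-t)}\phi(x),\quad\text{where }\lambda:=(1+k_f)(1+c),
\end{align*}
a \emph{weight}. Since $A$ and $p$ can be taken as large as we like, every finite subset of $\Pi_c$ is dominated in absolute value by some weight. Every weight satisfies
\begin{align}\label{eq:w-mono}
1\leq w(t,x')\leq w(t,x),\quad\forall x'\in\Lambda(x).
\end{align}
For a weight $w$ and a constant $\mu\geq0$ we define
\begin{align*}
\Theta(t,x):=9e^{\mu(T-t)}w(t,x)^2\quad\text{and}\quad B(t,x,y):=\Theta(t,x)-(y+2w(t,x))^2,
\end{align*}
so that $0\leq B(t,x,y)\leq\Theta(t,x)$ whenever $|y|\leq w(t,x)$.

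\begin{defn}
Let $k\geq0$ be an integer. Two functions $u,\tilde u\in\Pi_c$ are \emph{$k$-close} if, on $[0,T]\times\R^n$,
\begin{align*}
|u|\vee|\tilde u|\leq w,\qquad k\delta(u-\tilde u)\leq B(\cdot,\cdot,u)\qquad\text{and}\qquad k\delta(\tilde u-u)\leq B(\cdot,\cdot,\tilde u).
\end{align*}
\end{defn}

Any two functions in $\Pi_c$ that are dominated by $w$ are $0$-close. The defining inequalities are preserved under pointwise limits, and $k$-close functions satisfy
\begin{align}\label{eq:close}
k\delta|u-\tilde u|\leq\Theta.
\end{align}
The rest of the section is devoted to the following estimate.

\begin{thm}\label{thm:step}
For each weight $w$ there is a $\mu\geq0$ with the following property. For every $k\geq0$, if $g,\tilde g\in\Pi_c$ are $k$-close and $h,\tilde h\in\Pi_\psi$ are $k$-close, then $S(g,h)$ and $S(\tilde g,\tilde h)$ are $(k+1)$-close.
\end{thm}

\subsection{Some preliminary estimates}
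The first lemma is the usual change of measure behind comparison theorems for BSDEs (cf.\ \cite{EPQ}).

\begin{lem}\label{lem:girsanov}
Let $\tau$ be an $\bbF^t$-stopping time with values in $[t,T]$ and let $D\in\mcS^2_t$ satisfy
\begin{align*}
dD_s=\beta_sds+\zeta_sdW_s+dG_s\quad\text{and}\quad\beta_s\geq-k_f|\zeta_s|\quad\text{on }[t,\tau],
\end{align*}
where $G\in\mcS^2_{t,i}$ and $\beta,\zeta$ are progressive with $\int_t^\tau(|\beta_s|+|\zeta_s|^2)ds<\infty$. If $D_\tau\leq0$, then $D_t\leq0$.
\end{lem}

\noindent\emph{Proof.} Let $\nu_s:=k_f\zeta_s/|\zeta_s|$ when $s\leq\tau$ and $\zeta_s\neq0$, and $\nu_s:=0$ otherwise. Since $\nu$ is bounded, the stochastic exponential of $\int_t^\cdot\nu_sdW_s$ defines a probability measure $\bbQ\sim\Prob$ with density in $L^2(\Prob)$. By Girsanov's theorem the drift of $D$ on $[t,\tau]$ under $\bbQ$ is $\beta+k_f|\zeta|\geq0$. Hence the deterministic value $D_t$ satisfies $D_t\leq\E^{\bbQ}[D_{\tau\wedge\tau_j}]$ along a localizing sequence $(\tau_j)$. By the Cauchy--Schwarz inequality $\sup_s|D_s|$ is $\bbQ$-integrable, and dominated convergence gives $D_t\leq\E^{\bbQ}[D_\tau]\leq0$.\qed\\

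When $(t,x)$, $g$ and $h$ are fixed, we write $X:=X^{t,x}$, let $(Y,Z,K)$ be the solution to \eqref{eq:rbsde} with data \eqref{eq:frozen}, and set
\begin{align*}
F_s:=f(s,X_s,g(s,\cdot),Z_s),\qquad w_s:=w(s,X_s),\qquad\tau:=\inf\{s\in[t,T]:Y_s=\mcM h(s,X_s)\}\wedge T.
\end{align*}
Thus $dY_s=-F_sds+Z_sdW_s-dK_s$. By the last condition in \eqref{eq:rbsde} and continuity, $K$ vanishes on $[t,\tau]$ and $Y_\tau=\mcM h(\tau,X_\tau)$ on $\{\tau<T\}$. It\^o's formula gives
\begin{align}\label{eq:dw}
dw_s=(\kappa_s-\lambda w_s)ds+\eta_sdW_s,\quad\text{with }|\kappa_s|+|\eta_s|\leq cw_s.
\end{align}
Moreover, if $|g|\leq w$, then \eqref{eq:lip} and \eqref{eq:w-mono} give
\begin{align}\label{eq:F}
|F_s|\leq(1+k_f)w_s+k_f|Z_s|.
\end{align}

\begin{lem}\label{lem:invariant}
If $g\in\Pi_c$ and $h\in\Pi_\psi$ satisfy $|g|\vee|h|\leq w$, then $|S(g,h)|\leq w$.
\end{lem}

\noindent\emph{Proof.} Fix $(t,x)$ and let $D^\pm_s:=\pm Y_s-w_s$. Then $dD^\pm_s=\beta^\pm_sds+\zeta^\pm_sdW_s\mp dK_s$, where $\zeta^\pm=\pm Z-\eta$ and, by \eqref{eq:dw}, \eqref{eq:F} and the choice of $\lambda$,
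\begin{align*}
\beta^\pm_s=\mp F_s+\lambda w_s-\kappa_s\geq(\lambda-c-1-k_f)w_s-k_f(|\zeta^\pm_s|+cw_s)=-k_f|\zeta^\pm_s|.
\end{align*}
Since $|\psi|\leq\phi$ we have $D^\pm_T\leq0$. Since also $\mcM h\leq w$ by \eqref{eq:w-mono}, we have $D^+_\tau\leq0$. Applying Lemma~\ref{lem:girsanov} to $D^-$ on $[t,T]$ and to $D^+$ on $[t,\tau]$, where $K$ vanishes, gives $|Y_t|\leq w(t,x)$.\qed\\

The next lemma says that the barrier drops across an intervention.

\begin{lem}\label{lem:drop}
If $x'\in\Lambda(x)$, $|y|\leq w(t,x)$, $|y'|\leq w(t,x')$ and $y'\geq y+\delta$, then
\begin{align*}
B(t,x',y')+2\delta w(t,x)\leq B(t,x,y).
\end{align*}
\end{lem}

\noindent\emph{Proof.} For $q\geq|y'|$, the derivative of $q\mapsto9e^{\mu(T-t)}q^2-(y'+2q)^2$ is at least $10q-4y'\geq0$. As $|y'|\leq w(t,x')\leq w(t,x)$, it follows that $B(t,x',y')\leq B(t,x,y')$. It remains to note that
\begin{align*}
B(t,x,y)-B(t,x,y')=(y'-y)(y+y'+4w(t,x))\geq2\delta w(t,x).\tag*{\qedsymbol}
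\end{align*}

\subsection{Proof of Theorem~\ref{thm:step}}
Fix $(t,x)$. We keep the notation above and let $(\tilde Y,\tilde Z,\tilde K)$ and $\tilde F_s$ be the corresponding objects for $(\tilde g,\tilde h)$. By Lemma~\ref{lem:invariant}, both $S(g,h)$ and $S(\tilde g,\tilde h)$ are dominated by $w$, so Theorem~\ref{thm:classical}.b gives $|Y_s|\vee|\tilde Y_s|\leq w_s$ for all $s\in[t,T]$. Put $m:=(k+1)\delta$ and
\begin{align*}
D_s:=m(Y_s-\tilde Y_s)-B(s,X_s,Y_s).
\end{align*}
This process is bounded by a polynomial in $|X_s|$ and hence belongs to $\mcS^2_t$. By symmetry it suffices to show that $D_t\leq0$, and we do so by checking the hypotheses of Lemma~\ref{lem:girsanov} on $[t,\tau]$.

\medskip
\noindent\emph{Step 1: the value at $\tau$.} On $\{\tau=T\}$ we have $Y_\tau=\tilde Y_\tau$, so that $D_\tau\leq0$. On $\{\tau<T\}$ we argue for a fixed $\omega$. Let $b\in U$ attain the supremum in $\mcM h(\tau,X_\tau)$ and set $x':=\Gamma(\tau,X_\tau,b)\in\Lambda(X_\tau)$. Then
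\begin{align*}
Y_\tau=h(\tau,x')-\ell(\tau,X_\tau,b)\quad\text{and}\quad\tilde Y_\tau\geq\tilde h(\tau,x')-\ell(\tau,X_\tau,b).
\end{align*}
Hence $h(\tau,x')\geq Y_\tau+\delta$, and $Y_\tau-\tilde Y_\tau$ is bounded from above by $(h-\tilde h)(\tau,x')$ as well as by $2w_\tau$. Using first that $h$ and $\tilde h$ are $k$-close and then Lemma~\ref{lem:drop}, we get
\begin{align*}
m(Y_\tau-\tilde Y_\tau)\leq k\delta(h-\tilde h)(\tau,x')+2\delta w_\tau\leq B(\tau,x',h(\tau,x'))+2\delta w_\tau\leq B(\tau,X_\tau,Y_\tau).
\end{align*}
Thus $D_\tau\leq0$, whatever the value of $\mu\geq0$.

\medskip
\noindent\emph{Step 2: the drift before $\tau$.} Below, $C$ denotes constants that depend only on $k_f$, $\delta$ and $c$, and in particular not on $k$ or $\mu$. Write $V_s:=Y_s+2w_s$ and $\Theta_s:=\Theta(s,X_s)$, so that
\begin{align*}
D_s=m(Y_s-\tilde Y_s)+V_s^2-\Theta_s,\qquad|V_s|\leq3w_s,\qquad9w_s^2\leq\Theta_s.
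\end{align*}
Let $\xi:=Z+2\eta$. On $[t,\tau]$, where $K$ vanishes, \eqref{eq:dw} and \eqref{eq:F} give
\begin{align*}
dV_s&=\alpha_sds+\xi_sdW_s,&&\text{with }|\alpha_s|\leq Cw_s+k_f|\xi_s|,\\
d\Theta_s&=(\theta_s-\mu\Theta_s)ds+\chi_sdW_s,&&\text{with }|\theta_s|+|\chi_s|\leq C\Theta_s.
\end{align*}
Explicitly, $\alpha_s=-F_s+2(\kappa_s-\lambda w_s)$, $\theta_s=(2\kappa_s/w_s-2\lambda+|\eta_s|^2/w_s^2)\Theta_s$ and $\chi_s=2\Theta_s\eta_s/w_s$. By It\^o's formula, $dD_s=\beta_sds+\zeta_sdW_s+m\,d\tilde K_s$ on $[t,\tau]$, where
\begin{align*}
\beta_s&=-m(F_s-\tilde F_s)+2V_s\alpha_s+|\xi_s|^2+\mu\Theta_s-\theta_s,\\
\zeta_s&=m(Z_s-\tilde Z_s)+2V_s\xi_s-\chi_s.
\end{align*}
Since $g$ and $\tilde g$ are $k$-close, \eqref{eq:close} gives $m|g-\tilde g|\leq\Theta+2\delta w\leq(1+\delta)\Theta$. By \eqref{eq:w-mono}, $\Theta(s,\cdot)\leq\Theta_s$ on $\Lambda(X_s)$. Therefore \eqref{eq:lip} and the formula for $\zeta$ yield
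\begin{align*}
m|F_s-\tilde F_s|\leq k_f(1+\delta)\Theta_s+k_fm|Z_s-\tilde Z_s|\leq C\Theta_s+k_f|\zeta_s|+6k_fw_s|\xi_s|.
\end{align*}
We also have $|2V_s\alpha_s|\leq C\Theta_s+6k_fw_s|\xi_s|$. Altogether, for some $C_0=C_0(k_f,\delta,c)>0$,
\begin{align*}
\beta_s+k_f|\zeta_s|\geq|\xi_s|^2-12k_fw_s|\xi_s|+(\mu-C_0)\Theta_s\geq-36k_f^2w_s^2+(\mu-C_0)\Theta_s\geq(\mu-C_0-4k_f^2)\Theta_s.
\end{align*}
With $\mu:=C_0+4k_f^2$, Lemma~\ref{lem:girsanov} applies and gives $D_t\leq0$.\qed

\section{The general setting\label{sec:general}}
We now iterate $S$ along the diagonal. Starting from any $u_0\in\Pi_\psi$, for instance $u_0(t,x):=\psi(x)$, let
\begin{align}\label{eq:scheme}
u_{k+1}:=S(u_k,u_k),\quad k\geq0.
\end{align}
Whenever a weight is chosen, $\mu$ is the constant that Theorem~\ref{thm:step} provides for it.

\begin{prop}\label{prop:fixed}
There is exactly one $v\in\Pi_\psi$ with $v=S(v,v)$. For every $u_0\in\Pi_\psi$, the sequence \eqref{eq:scheme} converges to $v$ locally uniformly.
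\end{prop}

\noindent\emph{Proof.} Choose a weight $w\geq|u_0|$. By Lemma~\ref{lem:invariant} it dominates every $u_j$, so $u_0$ and $u_j$ are $0$-close. Applying Theorem~\ref{thm:step} $k$ times shows that $u_k$ and $u_{k+j}$ are $k$-close. By \eqref{eq:close}, $(u_k)$ is uniformly Cauchy on compact sets, and its limit $v$ belongs to $\Pi_\psi$. Letting $j\to\infty$, we find that $u_k$ and $v$ are $k$-close. Then $u_{k+1}$ and $S(v,v)$ are $(k+1)$-close, and letting $k\to\infty$ in \eqref{eq:close} gives $v=S(v,v)$.

If $\tilde v\in\Pi_\psi$ also satisfies $\tilde v=S(\tilde v,\tilde v)$, choose a weight that dominates both $v$ and $\tilde v$. The two functions are then $0$-close, hence $k$-close for every $k$ by Theorem~\ref{thm:step}, and hence equal by \eqref{eq:close}.\qed

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:reward} and~\ref{ass:forward}, the QVI \eqref{eq:qvi} has exactly one viscosity solution in $\Pi_c$, namely $v$. The system \eqref{eq:system} has exactly one solution $(Y,Z,K)$, and $Y^{t,x}_s=v(s,X^{t,x}_s)$ for all $(t,x)$ and $s\in[t,T]$. In particular, $\bar Y=v$.
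\end{thm}

\noindent\emph{Proof.} By Definition~\ref{def:visc}, a function $u\in\Pi_c$ is a viscosity solution to \eqref{eq:qvi} if and only if $u\in\Pi_\psi$ and $u$ is a viscosity solution to \eqref{eq:obstacle} with the data \eqref{eq:frozen} for $g=h=u$. By Theorem~\ref{thm:classical}.c this is equivalent to $u=S(u,u)$, and by Proposition~\ref{prop:fixed} to $u=v$.

Next, let $(Y,Z,K)$ be the family of solutions to \eqref{eq:rbsde} with the data \eqref{eq:frozen} for $g=h=v$. Since $S(v,v)=v$, we have $Y^{t,x}_s=v(s,X^{t,x}_s)$. Thus $\bar Y=v$ and the family solves \eqref{eq:system}. Conversely, let $(Y',Z',K')$ be any solution to \eqref{eq:system} and set $u:=\bar Y'$. Taking $t=T$ shows that $u\in\Pi_\psi$, and each triple in the family solves \eqref{eq:rbsde} with the data for $g=h=u$. Hence $u=S(u,u)$, so $u=v$, and Theorem~\ref{thm:classical}.a gives $(Y',Z',K')=(Y,Z,K)$.\qed\\

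In \cite{P23} the solution is introduced as the limit of a different scheme, in which a whole local QVI is solved at each step. In our notation it reads $v_0:=0$ and $v_{k+1}=S(v_k,v_{k+1})$. Theorem~\ref{thm:step} also gives the convergence of that scheme.

\begin{cor}
The sequence $(v_k)$ is well defined, and there are constants $C,q>0$ such that
\begin{align*}
|v_k(t,x)-v(t,x)|\leq\frac Ck(1+|x|^q),\quad\forall k\geq1,\ (t,x)\in[0,T]\times\R^n.
\end{align*}
\end{cor}

\noindent\emph{Proof.} Choose a weight $w\geq|v|$. By \eqref{eq:close} it suffices to show that $v_k$ exists and is $k$-close to $v$. This is clear for $k=0$; suppose that it holds for $k$. The driver $(t,x,\gamma,z)\mapsto f(t,x,v_k(t,\cdot),z)$ satisfies Assumption~\ref{ass:reward}. Proposition~\ref{prop:fixed}, applied to this driver, shows that exactly one $v_{k+1}\in\Pi_\psi$ satisfies $v_{k+1}=S(v_k,v_{k+1})$, and that it is the limit of the sequence $h_0:=v$, $h_{j+1}:=S(v_k,h_j)$. Trivially, $h_0$ is $(k+1)$-close to $v$. If $h_j$ is $(k+1)$-close to $v$, then it is also $k$-close to $v$, and by Theorem~\ref{thm:step} the function $h_{j+1}$ is $(k+1)$-close to $S(v,v)=v$. Letting $j\to\infty$ completes the induction.\qed

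\end{document}
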